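\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newcommand\R{\mathbb{R}}
\newcommand\E{\mathbb{E}}
\newcommand\G{\mathcal{G}}
\newcommand\A{\mathcal{A}}
\newcommand\g{\mathbf{g}}
\newcommand\dist{\operatorname{dist}}
\newcommand\vol{\operatorname{vol}}

\title{On Gevrey pseudodifferential operators in Wiener spaces:\\ a necessary and sufficient condition for boundedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when the Calder\'on--Vaillancourt theorem holds for Gevrey symbols on an abstract Wiener space $(i,H,B)$. The symbols are functions on $B^2$ whose differentials are measured in the norm of $B$. For analytic symbols the theorem holds on every Wiener space. For symbols of Gevrey order $s>1$ it holds if and only if the Gaussian measure of the ball of radius $\varepsilon$ is $\exp(-o(\varepsilon^{-1/(s-1)}))$. On the classical Wiener space this means $s<3/2$.

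Sufficiency follows from a dimension-free bound for the norm of a Weyl operator, whose coefficients are the intrinsic volumes of the dual unit ball.

Under the same condition we obtain a complete calculus: a Beals characterization, stability under products and inverses, the composition formula to all orders, and an Egorov theorem in operator norm for nonlinear Hamiltonian flows.
\end{abstract}

\tableofcontents

\section{Introduction}\label{s1}

On a Euclidean space $E$ of dimension $n$, the Weyl operator of a symbol $F:E^2\to{\bf C}$ is given, for $h>0$, by
\begin{equation}\label{weyl}
(Op^E_h(F)f)(x)=(2\pi h)^{-n}\int_{E^2}e^{\frac ih(x-y)\cdot\xi}F\Big(\frac{x+y}2,\xi\Big)f(y)\,dy\,d\xi .
\end{equation}
Three theorems turn this formula into a calculus. The operator is bounded in $L^2(E)$ when $F$ and its derivatives are bounded (Calder\'on and Vaillancourt \cite{CV}). Such operators are characterized by their commutators with positions and momenta, and therefore form an algebra closed under inversion (Beals \cite{Be}). Finally, a quantum evolution acts on symbols, to leading order in $h$, as the Hamiltonian flow does (Egorov, see \cite{Zw}). The constants in these theorems depend on $n$, and so does the number of derivatives they use.

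\bigskip

The infinite-dimensional theory goes back to Kr\'ee and R\c aczka \cite{KR} and to B.~Lascar \cite{La}. Amour, Jager and Nourrigat \cite{AJN} defined the Weyl quadratic form on an abstract Wiener space. They proved that it is bounded if the symbol has a stochastic extension and if, in some Hilbert basis, the derivatives of order at most two in each variable satisfy $|\partial_x^\alpha\partial_\xi^\beta F|\le M\prod\varepsilon_j^{\alpha_j+\beta_j}$, with $\sum\varepsilon_j^2<\infty$. A Beals theorem for such classes is in \cite{ALN1}. A calculus which needs no basis was developed in \cite{Jag,ALN2,AJN2} for symbols satisfying
\begin{equation}\label{SQ}
|d^kF(X)(X_1,\dots,X_k)|\le M\prod_{j\le k}Q(X_j)^{1/2}\qquad(k\ge0),
\end{equation}
where $Q$ is a trace class quadratic form.

These hypotheses leave no room for factorials. The functions satisfying \eqref{SQ} are entire of exponential type, a property which is generally lost by taking a reciprocal or by composing with a nonlinear flow. Ammari and Nier \cite{AN} stress the same lack of invariance for cylindrical and polynomial symbols. In this paper we find how fast the derivatives may grow, on an arbitrary Wiener space, and we show that the resulting classes are stable under these operations.

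\bigskip

We first fix the setting. Let $(i,H,B)$ be an abstract Wiener space, with $B'\subset H\subset B$. The norms of $H$ and $B$ are denoted by $|\cdot|$ and $\|\cdot\|$, and $B^2$ has the norm $\|(x,\xi)\|=\|x\|+\|\xi\|$. We set $J(x,\xi)=(\xi,-x)$, and $\sigma(X,Y)=JX\cdot Y$ on $H^2$. The Gaussian measure of variance $t$ is $\mu_{B,t}$, and the operators act in ${\cal H}=L^2(B,\mu_{B,h/2})$. Scalar products are linear in the first factor.

Let ${\cal F}(B')$ be the set of finite-dimensional subspaces of $B'$. For $E\in{\cal F}(B')$, the orthogonal projection of $H$ onto $E$ extends to a continuous map $P_E:B\to E$, which we also apply to both components in $B^2$. The functions of $P_Ex$ form a subspace of ${\cal H}$, with orthogonal projection $\Pi_E$. We identify it with $L^2(E)$ through multiplication by $(\pi h)^{-\dim E/4}e^{-|x|^2/2h}$, and we denote by ${\cal D}_E$ the subspace corresponding to the Schwartz space. The union ${\cal D}$ of the ${\cal D}_E$ is dense in ${\cal H}$. The next definition is Definition 1.2 of \cite{AJN}, after integration in the variables orthogonal to $E$.

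\begin{defi}\label{d1}
For a bounded Borel function $F$ on $B^2$ and $E\in{\cal F}(B')$, set
$$F_E(X)=\int_{B^2}F(X+Z-P_EZ)\,d\mu_{B^2,h/2}(Z).$$
The Weyl form of $F$ is the form on ${\cal D}$ equal to $\langle Op_h^E(F_E|_{E^2})f,g\rangle$ for $f,g\in{\cal D}_E$. If it is the form of a bounded operator, this operator is denoted by $Op_h(F)$, and we say that $Op_h(F)$ is bounded.
\end{defi}

For $X=(a,b)\in H^2$, the coherent state $\Psi_X$ and the unitary translation $W(X)$ are
$$\Psi_X(u)=e^{\frac1h\ell_{a+ib}(u)-\frac1{2h}|a|^2-\frac i{2h}a\cdot b},\qquad (W(X)f)(u)=\Psi_X(u)f(u-a),$$
where $\ell_a$ is the Gaussian variable associated with $a$. For a bounded operator $A$ we set $\alpha_XA=W(X)^*AW(X)$. The derivatives of $X\mapsto\alpha_XA$ are the iterated commutators of Beals.

\begin{defi}\label{d2}
For a $C^\infty$ function $F$ on $B^2$, set
$$M_k(F)=\sup\{|d^kF(X)(X_1,\dots,X_k)|:\ X\in B^2,\ \|X_j\|\le1\}.$$
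For $s\ge1$ and $L>0$, let $\G^s_L$ be the Banach space defined by the norm $\sup_{k\geq 0}M_k(F)/(L^kk!^s)$.

If $X\mapsto\alpha_XA$ is $C^\infty$ from $H^2$ into ${\cal L}({\cal H})$, we define $M_k(A)$ in the same way from the differentials of this map, again with the constraint $\|X_j\|\le1$. The corresponding space of operators is $\A^s_L$.

We set $\G^s=\bigcup_L\G^s_L$ and $\A^s=\bigcup_L\A^s_L$. A subset of one of these unions is called bounded if it is bounded in one of the spaces with fixed $L$.
\end{defi}

Thus $\G^1$ consists of the functions which are bounded and holomorphic in a tube around $B^2$. The only feature of the Wiener space which will matter is the measure of its small balls:
\begin{equation}\label{Lambda}
\varphi(\varepsilon)=-\log\mu_{B,1}\{\|x\|\le\varepsilon\},\qquad
\Lambda_s=\limsup_{\varepsilon\to0}\ \varepsilon\,\varphi(\varepsilon)^{s-1}\in[0,+\infty].
\end{equation}
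The function $\varphi$ is finite, and $\Lambda_1=0$ on every Wiener space. Here is our main result.

\begin{theo}\label{main}
There are an absolute constant $c>0$ and constants $C_s$ depending only on $s$ such that, for every abstract Wiener space and all $s\ge1$, $L>0$, $h>0$:
\begin{enumerate}
\item If $\sqrt h\,L\Lambda_s<c$, then $Op_h$ is a bounded map from $\G^s_L$ into ${\cal L}({\cal H})$.
\item If $\sqrt h\,L\Lambda_s>C_s$, there is $F\in\G^s_L$ such that $Op_h(F)$ is not bounded.
\end{enumerate}
In particular, $Op_h(F)$ is bounded for all $F\in\G^s$ if and only if $\Lambda_s=0$. This is always the case for $s=1$.
\end{theo}

The first point comes from an inequality which applies to any growth of the derivatives. Let $B_1'$ be the closed unit ball of $B'$, and let $K_E=P_E(B_1'\times B_1')\subset E^2$. Denote by $V_k(K)$ the $k$-th intrinsic volume of a convex body $K$ (see Section \ref{s2c}), and set
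$$V_k=\sup_{E\in{\cal F}(B')}V_k(K_E).$$
These numbers are finite on every Wiener space.

\begin{theo}\label{ineq}
There is an absolute constant $C$ such that, for every abstract Wiener space, every $h>0$ and every $F$ with all $M_k(F)$ finite,
\begin{equation}\label{CV}
\|Op_h(F)\|\le C\,M_0(F)+V_1\sum_{k\ge1}(Ch)^{k/2}\,V_{k-1}\,M_k(F).
\end{equation}
The operator is bounded whenever the series converges.
\end{theo}

If $\dim H=n$, the series stops at $k=2n+1$ and one recovers the classical theorem. Under the condition $\Lambda_s=0$, the other two theorems hold as well. For $F,G\in\G^s$, set
\begin{equation}\label{Tj}
T_j(F,G)(X)=\frac1{(2i)^jj!}\int d^jF(X)(Z_1,\dots,Z_j)\,d^jG(X)(JZ_1,\dots,JZ_j)\prod_{l\le j}d\mu_{B^2,1}(Z_l).
\end{equation}
Let $\nabla F(X)$ be $dF(X)$, seen as an element of $(B')^2\subset B^2$. Then $T_0(F,G)=FG$, and $2iT_1(F,G)$ is the Poisson bracket $\{F,G\}=dG(J\nabla F)$.

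\begin{theo}\label{calc}
Suppose that $\Lambda_s=0$ and $0<h\le1$.
\begin{enumerate}
\item $Op_h$ is a bijection from $\G^s$ onto $\A^s$. This map and its inverse send bounded sets to bounded sets, uniformly in $h$.
\item $\A^s$ is a $*$-algebra. If $A\in\A^s$ is invertible in ${\cal L}({\cal H})$, then $A^{-1}\in\A^s$.
\item For every $N\geq1$, the symbol of $Op_h(F)Op_h(G)$ is $\sum_{j<N}h^jT_j(F,G)+h^NR_{N}$. The remainder $R_N$ stays in a bounded subset of $\G^s$, independent of $h$, when $F$ and $G$ do.
\end{enumerate}
\end{theo}

\begin{theo}\label{egorov}
Suppose that $\Lambda_s=0$ and $0<h\le1$. Let $(p_t)_{0\le t\le t_0}$ be a bounded family of real functions in $\G^s$, such that $t\mapsto p_t(X)$ is continuous for each $X$. Let $\Phi_{t,\tau}$ be the flow of $J\nabla p_t$ on $B^2$ from time $\tau$ to time $t$, and let $U_h(t)$ solve $ih\partial_tU_h=Op_h(p_t)U_h$, $U_h(0)=I$.

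Then, for every $F\in\G^s$, the operator $U_h(t)^*Op_h(F)U_h(t)$ has a symbol in $\G^s$. Moreover there are $F_{j,t}\in\G^s$, independent of $h$, with $F_{0,t}=F\circ\Phi_{t,0}$, such that for all $N\geq 1$, uniformly in $t$,
$$\Big\|U_h(t)^*Op_h(F)U_h(t)-\sum_{j<N}h^{2j}Op_h(F_{j,t})\Big\|=O(h^{2N}).$$
\end{theo}

The symbols \eqref{SQ} correspond to the special case where $B$ is a Hilbert space and the sequence $M_k(F)$ is bounded (Section \ref{s8}). Theorem 1.4 of \cite{AJN}, which uses mixed derivatives in a basis, is of a different nature and is not contained in our results.

\bigskip

Several ingredients of the proofs are borrowed. Intrinsic volumes were extended to infinite dimension by Sudakov and by Chevet \cite{Ch}. Their relations with small balls and with metric entropy are studied in \cite{Mo} and \cite{DGZ}. Proposition \ref{p2} is an estimate of this kind, for which we claim no novelty. Lemma \ref{CT} is a Combes--Thomas argument \cite{CT}. In Section \ref{s5} the first Wiener chaos is isolated by a combination of Ornstein--Uhlenbeck operators, as in Pisier's estimate of the $K$-convexity constant \cite{Pi}. The covering argument which ends Section \ref{s3} is that of Kuelbs and Li \cite{KL}.

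Section \ref{s2} gathers known facts. Section \ref{s3} reduces Theorems \ref{main} and \ref{ineq} to three propositions, which are proved in Sections \ref{s4}, \ref{s5} and \ref{s6}. Theorems \ref{calc} and \ref{egorov} are proved in Section \ref{s7}, and Section \ref{s8} contains examples.

\section{Gaussian measures, Weyl operators and intrinsic volumes}\label{s2}

\subsection{Gaussian measures}\label{s2a}

The following facts can be found in \cite{Bo}. The space $B$ is separable and its norm has Gaussian moments of all orders. The variables $P_Ex$ and $x-P_Ex$ are independent, so the moments of $\|P_Ex\|$ of order at least $1$ are at most those of $\|x\|$. We fix an increasing sequence $(E_n)$ in ${\cal F}(B')$ with dense union in $H$, and we write $P_n$, $\Pi_n$ for $P_{E_n}$, $\Pi_{E_n}$. Then $\Pi_n\to I$ strongly, and
\begin{equation}\label{conv}
\int_B\|x-P_nx\|^2d\mu_{B,1}(x)\longrightarrow0.
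\end{equation}
Anderson's inequality and the Cameron--Martin formula give, for $y\in B$, $v\in H$ and $E\in{\cal F}(B')$,
\begin{gather}
\mu_{B,1}\{\|x-y\|\le\varepsilon\}\le e^{-\varphi(\varepsilon)}\le\mu_{B,1}\{\|P_Ex\|\le\varepsilon\},\label{and}\\
\mu_{B,1}\{\|x-v\|\le\varepsilon\}\ge e^{-\varphi(\varepsilon)-|v|^2/2}.\label{cm}
\end{gather}

\subsection{Compressions and Wick symbols}\label{s2b}

We refer to \cite{Fo} for the finite-dimensional formulas. The translations satisfy
\begin{equation}\label{ccr}
W(X)W(Y)=e^{\frac i{2h}\sigma(X,Y)}W(X+Y),
\end{equation}
so that $\alpha_X\alpha_Y=\alpha_{X+Y}$. For $X\in E^2$, $W(X)$ commutes with $\Pi_E$ and induces the usual phase space translation in $L^2(E)$.

By Definition \ref{d1}, a bounded operator $A$ equals $Op_h(F)$ if and only if
\begin{equation}\label{compr}
\Pi_EA\Pi_E=Op_h^E(F_E|_{E^2})\qquad\text{for all }E\in{\cal F}(B').
\end{equation}
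An operator from ${\cal S}(E)$ to ${\cal S}'(E)$ is determined by its Wick symbol, which is the heat transform of its Weyl symbol. Hence, for $F$ bounded and continuous, \eqref{compr} is equivalent to
\begin{equation}\label{wick}
\langle A\Psi_X,\Psi_X\rangle=\int_{B^2}F(X+Z)\,d\mu_{B^2,h/2}(Z)
\end{equation}
for all $X\in(B')^2$, or by continuity for all $X\in H^2$. It follows that
\begin{equation}\label{cov}
\alpha_XOp_h(F)=Op_h(F(X+\cdot)),\qquad X\in H^2.
\end{equation}
A bounded continuous symbol is determined by its operator, by \eqref{compr} and because $F_{E_n}\to F$ pointwise. Finally, the dilation by $\sqrt h$ gives a unitary equivalence between $Op_h(F)$ and $Op_1(F(\sqrt h\,\cdot))$. It multiplies $M_k$ by $h^{k/2}$, both for symbols and for operators.

\subsection{Intrinsic volumes}\label{s2c}

The intrinsic volumes of a convex body $K\subset\R^d$ are defined by Steiner's formula
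$$\vol\{x:\dist(x,K)\le r\}=\sum_{k=0}^d\omega_{d-k}r^{d-k}V_k(K),$$
where $\omega_j$ is the volume of the unit ball of $\R^j$. We set $V_k(K)=0$ for $k>d$. Throughout the paper, $\dist$ is the Euclidean distance. We shall use Hadwiger's formula for the Wills functional \cite{Ha},
\begin{equation}\label{wills}
{\cal W}(RK):=\int_{\R^d}e^{-\pi\dist(x,RK)^2}dx=\sum_{k\ge0}V_k(K)R^k,
\end{equation}
and the relations (see \cite{Ch,Mc})
\begin{equation}\label{mcm}
V_k(K)\le\frac{V_1(K)^k}{k!},\qquad V_1(K)=\sqrt{2\pi}\ \E\max_{y\in K}\,y\cdot\g,
\end{equation}
where $\g$ is a standard Gaussian vector. The support function of $K_E$ is the restriction of $\|\cdot\|$ to $E^2$. Hence $V_1\le\sqrt{2\pi}\int\|Z\|d\mu_{B^2,1}$, and all the $V_k$ are finite.

\section{Plan of the proof of Theorems \ref{main} and \ref{ineq}}\label{s3}

The upper bounds rest on a finite-dimensional statement, proved in Section \ref{s4}. Let $K\subset\R^{2n}$ be a symmetric convex body, and define the $M_k$ by means of the norm $\|X\|=\max_{Y\in K}X\cdot Y$. For a symbol or for an operator, set
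$${\cal N}_h(\cdot)=C\,M_0(\cdot)+V_1(K)\sum_{k\ge1}(Ch)^{k/2}V_{k-1}(K)M_k(\cdot).$$

\begin{prop}\label{p1}
For a suitable absolute constant $C$, the following holds. If $F$ and all its derivatives are bounded on $\R^{2n}$, and $A=Op_h^{\R^n}(F)$, then
$$\|A\|\le{\cal N}_h(F),\qquad|F(0)|\le{\cal N}_h(A).$$
\end{prop}

Theorem \ref{ineq} follows by taking $K=K_E$ and the symbol $F_E|_{E^2}$, since $M_k(F_E)\le M_k(F)$ and ${\cal D}$ is dense.

\begin{prop}\label{p2}
For all $s\ge1$, one has $\limsup_{k\to\infty} k^sV_k^{1/k}\le e^8\Lambda_s$.
\end{prop}

{\it Proof.} The functional Santal\'o inequality of K.~Ball (see \cite{AKM}) states that $\int e^{-f}\int e^{-f^*}\le(2\pi)^d$ if $f$ is even on $\R^d$, $0<\int e^{-f}<\infty$, and $f^*$ is the Legendre transform of $f$. On $E^2$, take $f=\frac12\dist(\cdot,\sqrt{2\pi}RK_E)^2$. Then $f^*=\sqrt{2\pi}R\|\cdot\|+\frac12|\cdot|^2$, and \eqref{and} gives
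$${\cal W}(RK_E)\le\Big(\int_{B^2}e^{-\sqrt{2\pi}R\|P_EZ\|}d\mu_{B^2,1}(Z)\Big)^{-1}\le e^{6R\varepsilon+2\varphi(\varepsilon)}.$$
If $\varphi(\varepsilon)\le k$, the choice $R=k/\varepsilon$ in \eqref{wills} yields $V_k\le(e^8\varepsilon/k)^k$. If $a>\Lambda_s$, then $\varepsilon=ak^{1-s}$ satisfies $\varphi(\varepsilon)\le k$ for large $k$. For $s=1$, this holds because $\varphi(a)$ is finite.\hfill$\square$

\bigskip

By the root test, $\sum(Ch)^{k/2}V_{k-1}L^kk!^s$ converges if $\sqrt{Ch}\,Le^8\Lambda_s<1$. This proves the first point of Theorem \ref{main}.

\bigskip

For the second point we show that, if small balls have very small measure, a multiple of $B_1'$ nearly contains a Gaussian vector of large dimension. We then build a symbol whose frequencies lie in this set. For $r>0$ and $x\in B$, set
$$q_r(x)=\inf_{v\in H}\big(\|x-v\|+r|v|\big),\qquad\nu(r)=\Big(\frac1r\int_Bq_r\,d\mu_{B,1}\Big)^2.$$
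The next two propositions are proved in Sections \ref{s5} and \ref{s6}. In both, $\g$ is a standard Gaussian vector of $E$.

\begin{prop}\label{p3}
Let $s>1$, $\delta>0$ and $r>0$, and suppose that $\nu=\nu(r)\ge16$. There are subspaces $E\subset D$ in ${\cal F}(B')$, with $n=\dim E>\nu/16$, and a number $R>0$ such that
$$\E\dist\big(\g,R(B_1'\cap D)\big)^2\le\delta^2n,\qquad R\le\frac{C_{s,\delta}\,n^s}{r\,\nu^{s-1/2}}.$$
\end{prop}

\begin{prop}\label{p4}
There is an absolute constant $t\ge1$ with the following property. Let $E\subset D$ be in ${\cal F}(B')$, with $n=\dim E\ge1$. Let ${\cal C}\subset D$ be a symmetric compact convex set such that $\E\dist(t\g,{\cal C})^2\le n$. Then there is a function $F$ on $B^2$, which is the Fourier transform of a finite measure carried by $2{\cal C}\times2{\cal C}$, such that $|F|\le1$ and $\|Op_1(F)\|\ge e^n$.
\end{prop}

{\it End of the proof of Theorem \ref{main}.} We may suppose that $s>1$ and, after a dilation, that $h=1$. Assume that $Op_1(F)$ is bounded for all $F\in\G^s_L$. We must prove that $L\Lambda_s\le C_s$. For fixed $f,g\in{\cal D}$, the Weyl form depends continuously on $F$. By the closed graph theorem, $Op_1:\G^s_L\to{\cal L}({\cal H})$ therefore has a finite norm $\gamma$.

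Let $r$ be such that $\nu(r)\ge\nu_0=\max(16,32\log\gamma)$. Apply Proposition \ref{p3} with $\delta=1/t$, and then Proposition \ref{p4} with ${\cal C}=tR(B_1'\cap D)$. Bernstein's inequality, applied in each of the directions $X_1,\dots,X_k$, shows that the resulting symbol satisfies $M_k(F)\le(2tR)^k$. Hence
$$e^n\le\gamma\sup_k\frac{(2tR/L)^k}{k!^s}\le\gamma\exp\big(s(2tR/L)^{1/s}\big).$$
Since $n\ge2\log\gamma$, we get $Ln^s\le(2s)^s2tR$. The factor $n^s$ cancels against the bound for $R$, and
\begin{equation}\label{nu}
r\,\nu(r)^{s-1/2}\le a,\qquad a=C_s'/L,
\end{equation}
where $C_s'$ depends only on $s$. When $r$ is small, \eqref{nu} also holds if $\nu(r)<\nu_0$. It is thus valid for all small $r$.

For small $\varepsilon>0$, set $m=(2a/\varepsilon)^{1/(s-1)}$ and $r=am^{1/2-s}$. Then \eqref{nu} gives $\nu(r)\le m$, that is, $\int q_r\,d\mu_{B,1}\le r\sqrt m=\varepsilon/2$. So $q_r(x)<\varepsilon$ with probability at least $1/2$. For such an $x$, there is $v\in H$ with $\|x-v\|\le\varepsilon$ and $|v|\le2\sqrt m$.

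Let $v_1,\dots,v_N$ be points of $\{|v|\le2\sqrt m\}$ whose mutual distances in $B$ exceed $\varepsilon$. The balls of $B$ with centers $8v_j$ and radius $4\varepsilon$ are disjoint, so \eqref{cm} gives $N\le e^{128m+\varphi(4\varepsilon)}$. If the family is maximal, the balls with centers $v_j$ and radius $2\varepsilon$ cover $\{q_r<\varepsilon\}$, so \eqref{and} gives $Ne^{-\varphi(2\varepsilon)}\ge1/2$. Consequently, for all small $\varepsilon$,
$$\varphi(2\varepsilon)\le\varphi(4\varepsilon)+129\,(2a/\varepsilon)^{1/(s-1)}.$$
Summing a geometric series, we obtain $\varphi(\varepsilon)\le C_s''(a/\varepsilon)^{1/(s-1)}+O(1)$. Hence $L\Lambda_s\le(C_s'')^{s-1}C_s'$.\hfill$\square$

\section{Proof of Proposition \ref{p1}}\label{s4}

After a dilation we may take $h=1$. In this section, $W(X)$ and $\Psi_X=W(X)\Psi_0$ are the translations and the coherent states of $L^2(\R^n)$.

The two inequalities will be proved together. Let $\widetilde W(X)$, $X\in\R^{2n}$, be a strongly continuous family of unitary operators satisfying \eqref{ccr} in a Hilbert space ${\cal K}$. For $A\in{\cal L}({\cal K})$, define $\alpha_XA$ and $M_k(A)$ by means of $\widetilde W$. Let $I_1,I_2:L^2(\R^n)\to{\cal K}$ be isometries such that $\widetilde W(X)I_j=I_jW(X)$, and set
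$$c_A(Y)=\langle AI_1\Psi_Y,I_2\Psi_{-Y}\rangle,\qquad Y\in\R^{2n}.$$

\begin{lemm}\label{CT}
Let $|u|=1$ and $b\geq0$. If $t\mapsto\alpha_{tu}A$ extends to an entire function of exponential type at most $2b$, then
$$|c_A(Y)|\le\|A\|\exp\big(-(\sigma(u,Y)-b)_+^2\big).$$
\end{lemm}

{\it Proof.} Write $\widetilde W(tu)=e^{it\Xi}$ and $m=\sigma(u,Y)$. We may suppose that $m>b$. Since
$$\langle W(tu)\Psi_Y,\Psi_Y\rangle=e^{itm-t^2/4},$$
the spectral measures of $\Xi$ in the states $f_1=I_1\Psi_Y$ and $f_2=I_2\Psi_{-Y}$ are Gaussian, with variance $1/2$ and means $m$ and $-m$. Hence
$$\|e^{-y\Xi}f_1\|=\|e^{y\Xi}f_2\|=e^{-ym+y^2/2}.$$
Let $A(z)$ be the entire extension. By the Phragm\'en--Lindel\"of principle, $\|A(z)\|\le e^{2b|{\rm Im}\,z|}\|A\|$. The identity
$$c_A(Y)=\langle A(z)e^{-iz\Xi}f_1,e^{-i\bar z\Xi}f_2\rangle$$
holds for real $z$, and therefore for all $z$. With $z=-iy$, $y>0$, it gives $|c_A(Y)|\le\|A\|e^{2by-2ym+y^2}$. Take $y=m-b$.\hfill$\square$

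\bigskip

The lemma requires regularity in a single direction, which may depend on $Y$. We can therefore smooth $A$ along lines, at a cost independent of $n$.

\begin{lemm}\label{l42}
If all the $M_k(A)$ are finite, then $\pi^{-n}\int_{\R^{2n}}|c_A(Y)|dY\le{\cal N}_1(A)$.
\end{lemm}

{\it Proof.} Fix $\chi\in C_0^\infty((-2,2))$, equal to $1$ on $[-1,1]$. Define $\kappa$ and $\kappa_k$ ($k\ge1$) by
$$\chi(\tau)=\int e^{it\tau}\kappa(t)dt,\qquad\frac{1-\chi(\tau)}{(i\tau)^k}=\int e^{it\tau}\kappa_k(t)dt.$$
The second function has norm $O(k)$ in the Sobolev space $H^1(\R)$. Hence $\|\kappa_k\|_{L^1}\le C_0k$. Set $\beta=1+\|\kappa\|_{L^1}$ and $R_m=(2\beta)^m/V_1(K)$ for $m\ge0$.

Fix $Y$. Since $K$ is symmetric and has support function $\|\cdot\|$, there are Euclidean unit vectors $u_m$ such that
$$(\sigma(u_m,Y)-R_m\|u_m\|)_+=\dist(JY,R_mK).$$
Set $v_m=u_m/(R_m\|u_m\|)$ and $S_m=\int\kappa(t)\alpha_{tv_m}dt$. These maps commute with each other, and $S_m$ and $1-S_m$ have norm at most $\beta$ on ${\cal L}({\cal K})$. For every $k\ge1$,
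$$(1-S_m)A=\int\kappa_k(t)\,\partial_t^k(\alpha_{tv_m}A)\,dt,\qquad\|(1-S_m)A\|\le C_0kR_m^{-k}M_k(A).$$
Let $A_0=A$ and $A_m=(1-S_0)\cdots(1-S_{m-1})A$. Then $\|A_m\|\le a_m$, where
$$a_0=M_0(A),\qquad a_m=\beta^{m-1}\inf_{k\ge1}C_0kR_{m-1}^{-k}M_k(A)\quad(m\ge1).$$
The numbers $a_m$ do not depend on $Y$. They tend to $0$, as one sees by taking $k=1$. Since $A_m-A_{m+1}=S_mA_m$, we have $A=\sum_mS_mA_m$.

The function $t\mapsto\alpha_{tv_m}S_mA_m=\int\kappa(t'-t)\alpha_{t'v_m}A_m\,dt'$ is entire, of exponential type at most $2$. Lemma \ref{CT} thus applies to $S_mA_m$, with $u=u_m$ and $b=R_m\|u_m\|$. It gives
$$|c_A(Y)|\le\beta\sum_{m\ge0}a_me^{-\dist(JY,R_mK)^2}.$$
We now integrate in $Y$. By \eqref{wills},
$$\pi^{-n}\int e^{-\dist(JY,RK)^2}dY={\cal W}(RK/\sqrt\pi)\le\sum_{k\ge1}V_{k-1}(K)R^{k-1}.$$
By \eqref{mcm}, the term $m=0$ contributes at most $e\beta M_0(A)$. For $m\ge1$, we bound $a_m$ in the $k$-th term of the last sum by using the same index $k$. Since $R_m=2\beta R_{m-1}$ and $\beta^m/R_m=2^{-m}V_1(K)$, the contribution is at most
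$$2^{-m}V_1(K)\sum_{k\ge1}C_0k(2\beta)^kV_{k-1}(K)M_k(A).$$
It remains to sum over $m$.\hfill$\square$

\bigskip

{\it End of the proof of Proposition \ref{p1}.} Let ${\cal P}$ be the parity operator. For $f,g\in{\cal S}(\R^n)$, formula \eqref{weyl} can be written
\begin{equation}\label{parity}
\langle Af,g\rangle=\pi^{-n}\int F(Z)\langle{\cal P}W(Z)^*f,W(Z)^*g\rangle\,dZ.
\end{equation}
In particular,
$$\langle A\Psi_Y,\Psi_{-Y}\rangle=\pi^{-n}\int F(Z)e^{-|Z|^2-2i\sigma(Z,Y)}dZ.$$
Fourier inversion gives $F(0)=\pi^{-n}\int\langle A\Psi_Y,\Psi_{-Y}\rangle dY$. The second inequality follows from Lemma \ref{l42}, with $\widetilde W=W$ and $I_1=I_2=I$.

For the first one, take ${\cal K}=L^2(\R^{2n})$ and $(\widetilde W(X)G)(Z)=e^{\frac i2\sigma(Z,X)}G(Z+X)$. For $\|f\|=1$, the map
$$(I_f\psi)(Z)=(2\pi)^{-n/2}\langle W(Z)\psi,f\rangle$$
is an isometry, by Moyal's identity. It satisfies $\widetilde W(X)I_f=I_fW(X)$, by \eqref{ccr}. Let $\widetilde F$ be the operator of multiplication by $F$ in ${\cal K}$. Then $\alpha_X\widetilde F$ is the multiplication by $F(\cdot-X)$, so that $M_k(\widetilde F)=M_k(F)$. Now insert in \eqref{parity} the identity
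$$\langle{\cal P}u,v\rangle=(2\pi)^{-n}\int\langle u,\Psi_{-Y}\rangle\langle\Psi_Y,v\rangle dY.$$
The double integral converges absolutely, because the integrand decreases rapidly in $Z+Y$ and in $Z-Y$. For $f,g\in{\cal S}(\R^n)$ of norm $1$, we obtain
$$\langle Af,g\rangle=\pi^{-n}\int\langle\widetilde FI_g\Psi_Y,I_f\Psi_{-Y}\rangle dY.$$
Lemma \ref{l42} completes the proof.\hfill$\square$

\bigskip

If the Fourier transform of $F$ is supported in $K$, no smoothing is needed. Lemma \ref{CT} then shows that each of the numbers $\|A\|$ and $\sup|F|$ is at most ${\cal W}(K/(2\sqrt\pi))$ times the other. For a Euclidean ball of radius $R\geq1$ this factor is $O(R^{2n})$, to be compared with the bound $O(R^{2n+1+\varepsilon})$ of \cite{Liu}.

\section{Proof of Proposition \ref{p3}}\label{s5}

The function $q_r$ is a continuous seminorm on $B$. The linear forms which it dominates are the $y\in B_1'$ such that $|y|\le r$. By the Hahn--Banach theorem and the separability of $B$, $q_r$ is the supremum of countably many of them. By monotone convergence, there is a finite set of such forms whose maximum has integral at least $r\sqrt\nu/2$. Let $D$ be the span of this set. For $x\in D$, let $y(x)$ be the first element $y$ of the set which maximizes $y\cdot x$.

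\bigskip

{\it Step 1. Choice of $E$.} Let $\g'$ be a standard Gaussian vector of $D$, and define $T\in{\cal L}(D)$ by $Tv=\E[(\g'\cdot v)\,y(\g')]$. The component of $y(\g')$ in the first Wiener chaos is $T\g'$. The singular values $t_1\ge t_2\ge\cdots$ of $T$ therefore satisfy
$$\sum t_j^2\le r^2,\qquad\sum t_j\ge{\rm Tr}\,T=\E[\g'\cdot y(\g')]\ge r\sqrt\nu/2.$$
By the Cauchy--Schwarz inequality, the indices $j\le\nu/16$ contribute at most $r\sqrt\nu/4$ to the second sum. Set $\eta=(s-1)/2$. The sum $\sum_{j>\nu/16}\nu^\eta j^{-1-\eta}$ is bounded by a constant depending only on $s$. Hence there is $n>\nu/16$ such that $t_n\ge c_sr\nu^{1/2+\eta}n^{-1-\eta}$, that is,
\begin{equation}\label{tn}
r/t_n\le c_s^{-1}\sqrt n\,(n/\nu)^{1/2+\eta}.
\end{equation}
Let $E$ be spanned by the first $n$ left singular vectors of $T$. There is a contraction $\Theta:E\to D$ such that $T\Theta x=t_nx$ for all $x\in E$.

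\bigskip

{\it Step 2. Linearization.} For $0\le\rho\le1$ and $x\in E$, set
$$y_\rho(x)=\E\,y\big(\rho\Theta x+(I-\rho^2\Theta\Theta^*)^{1/2}\g'\big).$$
By convexity, $y_\rho(x)\in B_1'\cap D$ and $|y_\rho(x)|\le r$. By Mehler's formula (\cite{Jan}, Chapter 4), $y_\rho$ is the image of $y$ under the second quantization of $\rho\Theta^*$. Its chaos expansion is thus
$$y_\rho(\g)=\sum_{j\ge0}\rho^jy^{(j)}(\g),\qquad y^{(1)}(\g)=T\Theta\g=t_n\g,\qquad\sum_j\E|y^{(j)}(\g)|^2\le r^2,$$
where the $y^{(j)}$ do not depend on $\rho$.

Fix an integer $p$ such that $p\eta\ge1/2+\eta$. Solving a Vandermonde system, choose real numbers $b_0,\dots,b_p$ such that $\sum_lb_l(l/p)^j=\delta_{j1}$ for $0\le j\le p$. Set $b=\sum|b_l|$, which depends only on $s$. The random vector
$$z=\frac1{\rho t_n}\sum_{l=0}^pb_l\,y_{\rho l/p}(\g)$$
belongs to $R(B_1'\cap D)$, with $R=b/(\rho t_n)$. The difference $z-\g$ has no component of order $\le p$. By orthogonality,
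$$(\E|z-\g|^2)^{1/2}\le b\rho^pr/t_n.$$
Take $\rho=\rho_0(\nu/16n)^\eta$, with $0<\rho_0\le1$. By \eqref{tn} and the choice of $p$, the right-hand side is at most $bc_s^{-1}\rho_0^p\sqrt n$. This is at most $\delta\sqrt n$ for a suitable $\rho_0=\rho_0(s,\delta)$. Using \eqref{tn} again,
$$R\le C_{s,\delta}\,\frac{\sqrt n}r\,(n/\nu)^{1/2+2\eta}=\frac{C_{s,\delta}\,n^s}{r\,\nu^{s-1/2}}.$$
The proposition is proved.\hfill$\square$

\section{Proof of Proposition \ref{p4}}\label{s6}

In this section $h=1$, and $a,a_1,a_2,\dots$ denote absolute constants larger than $1$, {\it independent of $t$}. Since $\int_{\R^j}e^{-\pi|x|^2}dx=1$, we have
\begin{equation}\label{ball}
\vol\{x\in\R^j:|x|\le\lambda\sqrt n\}\le\lambda^je^{\pi n}.
\end{equation}
The set ${\cal C}$ need not have a section of large volume. The first lemma shows that it contains a nearly flat graph above a set of large volume.

\begin{lemm}\label{l61}
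Suppose that $\E\dist(t\g,{\cal C})^2\le n$ and that $t$ exceeds a suitable absolute constant. Then there are a subspace $E_1\subset E$ of dimension $j\ge n/2$, a compact set $\Omega\subset\{x\in E_1:|x|\le4t\sqrt n\}$ and a Borel map $\psi$ from $\Omega$ into $E_2=D\ominus E_1$, such that
$$\vol\Omega\ge a^{-n}t^j,\qquad|\psi|^2\le20n,\qquad x-x'+\psi(x)-\psi(x')\in2{\cal C}\quad(x,x'\in\Omega).$$
\end{lemm}

{\it Proof.} Set
$${\cal C}_1=\{y\in{\cal C}:|y|\le4t\sqrt n,\ \dist(y,E)\le2\sqrt n\},\qquad S=P_E{\cal C}_1.$$
With probability at least $1/2$, we have both $|\g|\le2\sqrt n$ and $\dist(t\g,{\cal C})\le2\sqrt n$. In that case the point of ${\cal C}$ nearest to $t\g$ is in ${\cal C}_1$, and $\dist(t\g,S)\le2\sqrt n$. The density of $t\g$ is at most $(2\pi t^2)^{-n/2}$. Hence the $2\sqrt n$-neighbourhood of $S$ in $E$ has volume at least $t^n$.

Identify $E$ with $\R^n$. By \eqref{ball}, the ball of radius $2\sqrt n$ meets at most $(3e^\pi)^n$ unit lattice cubes. Therefore $\vol(S+[0,1]^n)\ge(t/3e^\pi)^n$. Adding a unit segment to a convex set increases its volume by the volume of its projection along this segment. By induction, $\vol(S+[0,1]^n)$ is the sum of the volumes of the projections of $S$ on the $2^n$ coordinate subspaces. One of these subspaces, $E_1$, of dimension $j$, thus satisfies
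$$\vol(P_{E_1}{\cal C}_1)\ge(t/a_1)^n.$$
By \eqref{ball}, this volume is at most $(4t)^je^{\pi n}$. Hence $t^{n-j}\le a_2^n$, and $j\ge n/2$ if $t\ge a_2^2$.

The ball of radius $4t\sqrt n$ in $E\ominus E_1$ is covered by at most $(9t)^{n-j}$ closed balls of radius $\sqrt n$. Each of these balls defines a piece of ${\cal C}_1$, made of the points whose projection on $E\ominus E_1$ lies in the ball. For one of the pieces, ${\cal C}_2$, the set $\Omega=P_{E_1}{\cal C}_2$ has volume at least $(9a_1)^{-n}t^j$. The projection of ${\cal C}_2$ on $E_2$ has squared diameter at most $4n+16n$. For $x\in\Omega$, let $x+\psi_0(x)$ be the point of smallest norm of the compact convex set ${\cal C}_2\cap(x+E_2)$. Fix $x_0\in\Omega$ and take $\psi=\psi_0-\psi_0(x_0)$.\hfill$\square$

\bigskip

The second lemma is a form of the classical fact that a bounded symbol need not give a bounded operator.

\begin{lemm}\label{l62}
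For every $N$ there is a function $f$ on $\R^2$ such that $\widehat f\in C_0^\infty(\R^2)$, $|f|\le1$ and $\|Op_1^\R(f)\|\ge N$.
\end{lemm}

{\it Proof.} For $u,v\in{\cal S}(\R)$ of norm $1$, write $\langle Op_1^\R(f)u,v\rangle=\int fw$. The Wigner function $w$ satisfies $\|w\|_{L^2}^2=1/2\pi$ and, by \eqref{parity}, $|w|\le\pi^{-1}\|u\|_{L^\infty}\|v\|_{L^1}$. Hence $\|w\|_{L^1}\ge(2\|u\|_{L^\infty}\|v\|_{L^1})^{-1}$, which can be made arbitrarily large. The functions $f$ with $\widehat f\in C_0^\infty$ are uniformly dense in the continuous functions vanishing at infinity, and the lemma follows by duality.\hfill$\square$

\bigskip

{\it End of the proof of Proposition \ref{p4}.} Let $N\geq1$ be an absolute constant, to be fixed at the end. Let $f$ be given by Lemma \ref{l62}. Choose $t$ so large that Lemma \ref{l61} applies and that $\widehat f$ is supported in $[-t,t]^2$. On $E_1^2\simeq\R^{2j}$, the symbol $G=f^{\otimes j}$ satisfies $|G|\le1$ and $\|Op_1^{E_1}(G)\|\ge N^{n/2}$. We shall cut $G$ into frequency pieces and lift each piece to the graph of $\psi$.

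Write the points of $D^2$ as $(X',X'')\in E_1^2\times E_2^2$. For $\theta=(x,\xi)\in\Omega^2$, set $\psi(\theta)=(\psi(x),\psi(\xi))$, so that $|\psi(\theta)|^2\le40n$. Let $v=\vol(\Omega^2)\ge a^{-2n}t^{2j}$, and define
$$\kappa(X',X'')=\frac1{(2\pi)^{2j}v}\int_{\Omega^2\times\Omega^2}e^{i(\theta-\theta')\cdot X'+i(\psi(\theta)-\psi(\theta'))\cdot X''}\,e^{\frac14|\psi(\theta)-\psi(\theta')|^2}d\theta\,d\theta'.$$
This kernel has two properties. Let $Y$ be a Gaussian vector of $E_2^2$ with variance $1/2$.

First, the last exponential equals $\E\,e^{(\psi(\theta)-\psi(\theta'))\cdot Y}$. For fixed $Y$, the double integral is then a product of two Fourier transforms in $X'$. The Cauchy--Schwarz inequality and Plancherel's formula give, for all $X''$,
\begin{equation}\label{L1}
\int|\kappa(X',X'')|dX'\le\frac1v\,\E\Big[\|e^{\psi\cdot Y}\|_{L^2(\Omega^2)}\|e^{-\psi\cdot Y}\|_{L^2(\Omega^2)}\Big]\le\frac1v\int_{\Omega^2}e^{|\psi(\theta)|^2}d\theta\le e^{40n}.
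\end{equation}

Second, $\psi$ disappears from the average $\bar\kappa(X')=\E\,\kappa(X',Y)$. The Fourier transform of $\bar\kappa$ is $\zeta\mapsto v^{-1}\vol(\Omega^2\cap(\Omega^2+\zeta))$. It has integral $v$ and is supported in $(\Omega-\Omega)^2$.

For $\zeta\in E_1^2$, set
$$G_\zeta(X',X'')=\int_{E_1^2}e^{-i\zeta\cdot Z}G(Z)\,\kappa(X'-Z,X'')\,dZ,$$
and view $G_\zeta$ as a function on $B^2$ by composing it with $P_D$. By Lemma \ref{l61}, it is the Fourier transform of a finite measure carried by $2{\cal C}\times2{\cal C}$. By \eqref{L1}, $|G_\zeta|\le e^{40n}$. By \eqref{compr}, the compression of $Op_1(G_\zeta)$ to $L^2(E_1)$ has the symbol $\bar G_\zeta=(e^{-i\zeta\cdot}G)*\bar\kappa$. Taking Fourier transforms, we see that
$$G(X')=\frac1v\int e^{i\zeta\cdot X'}\bar G_\zeta(X')\,d\zeta,$$
and that $\bar G_\zeta=0$ unless both components of $\zeta$ have norm at most $9t\sqrt n$.

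Multiplying a symbol by $e^{i\zeta\cdot X'}$ multiplies its Weyl operator on both sides by a unitary translation, and so does not change its norm. Using \eqref{ball}, we conclude that
$$N^{n/2}\le\frac{(9t)^{2j}e^{2\pi n}}v\sup_\zeta\|Op_1(G_\zeta)\|\le a_3^n\sup_\zeta\|Op_1(G_\zeta)\|.$$
The powers of $t$ have cancelled, so $a_3$ depends neither on $t$ nor on $N$. Fix $N>(e^{41}a_3)^2$. Then $F=e^{-40n}G_\zeta$ has the required properties for a suitable $\zeta$.\hfill$\square$

\section{Characterization, composition and evolution of Weyl operators}\label{s7}

In this section $\Lambda_s=0$ and $0<h\le1$. By Proposition \ref{p2}, the right-hand side of \eqref{CV} is bounded on the unit ball of each space $\G^s_L$, uniformly in $h$. The same expression is bounded on the unit ball of $\A^s_L$. We begin with three remarks.

\begin{description}
\item[(a)] If $F\in\G^s_L$ has norm at most $1$ and $L_1=2^sL$, then $X\mapsto F(X+\cdot)$ is $C^\infty$ from $B^2$ into $\G^s_{L_1}$, and its $l$-th differential has norm at most $L_1^ll!^s$. This follows from Taylor's formula and from $(k+l)!\le2^{k+l}k!\,l!$. The same holds for $X\mapsto\alpha_XA$, on $H^2$ equipped with $\|\cdot\|$, if $A\in\A^s_L$.
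\item[(b)] By Leibniz's rule and $\binom kjj!^s(k-j)!^s\le k!^s$, a bounded bilinear operation preserves the Gevrey bounds, with $L$ replaced by $2L$.
\item[(c)] If $0\le u_k\le\gamma\sum_{j=1}^k\binom kjL^jj!^su_{k-j}$ for all $k\ge1$, then $u_k\le u_0((1+\gamma)L)^kk!^s$. This follows by induction, since $\gamma\sum_{j\ge1}(1+\gamma)^{-j}=1$.
\end{description}

\begin{lemm}\label{l71}
Let $(F^n)$ be a sequence in a closed ball of $\G^s_L$ centered at $0$.
\begin{enumerate}
\item A subsequence converges pointwise to an element of this ball, and the differentials converge at each point $(X,X_1,\dots,X_k)$.
\item Suppose that $A\in{\cal L}({\cal H})$ and that
$$\int F^n(X+P_nZ)\,d\mu_{B^2,h/2}(Z)\longrightarrow\langle A\Psi_X,\Psi_X\rangle\qquad\text{for all }X\in H^2.$$
Then the whole sequence converges pointwise, and its limit $F$ satisfies $A=Op_h(F)$.
\end{enumerate}
\end{lemm}

{\it Proof.} Since $B$ is separable, Ascoli's theorem and a diagonal argument apply to all the differentials. Taylor's inequalities pass to the limit, and this gives the first point. The $F^n$ are uniformly Lipschitz, so by \eqref{conv} every limit of a subsequence satisfies \eqref{wick}. It is therefore the unique continuous symbol of $A$.\hfill$\square$

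\subsection{Proof of Theorem \ref{calc}}

{\it Point 1).} By Theorem \ref{ineq}, \eqref{cov} and (a), $Op_h$ is bounded from $\G^s_L$ into $\A^s_{L_1}$, uniformly in $h$. It is injective by Section \ref{s2b}.

Conversely, let $A\in\A^s$. By the finite-dimensional Beals theorem \cite{Be}, $\Pi_nA\Pi_n$ has a Weyl symbol which is bounded with all its derivatives. Let $\lambda_n(A)$ be its value at $0$. Compression does not increase the $M_k$. Hence, by Proposition \ref{p1}, the linear forms $\lambda_n$ are bounded on $\A^s_{L_1}$, uniformly in $n$ and $h$. If $A\in\A^s_L$, it follows from (a) that the functions $F^n(X)=\lambda_n(\alpha_XA)$ extend by density to $B^2$ and form a bounded sequence in $\G^s_{L_1}$. For $X\in H^2$, the restriction of $F^n(X+\cdot)$ to $E_n^2$ is the Weyl symbol of $\Pi_n(\alpha_XA)\Pi_n$. Therefore
$$\int F^n(X+P_nZ)\,d\mu_{B^2,h/2}(Z)=\langle(\alpha_XA)1,1\rangle=\langle A\Psi_X,\Psi_X\rangle.$$
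Lemma \ref{l71} provides the symbol of $A$, with the required bound.

\smallskip

{\it Point 2).} Adjoints cause no difficulty, and products are covered by (b). If $A$ is invertible, then $\alpha_X(A^{-1})=(\alpha_XA)^{-1}$ is smooth in $X$. Leibniz's rule gives
$$M_k(A^{-1})\le\|A^{-1}\|\sum_{j=1}^k\binom kjM_j(A)M_{k-j}(A^{-1}),$$
and (c) applies.

\smallskip

{\it Point 3).} For $F,G\in\G^s$ and $0\le\theta\le1$, let $(F\#_{\theta,n}G)(X)$ be the value at $0$ of the Weyl product, with parameter $\theta$, of the restrictions of $F(X+\cdot)$ and $G(X+\cdot)$ to $E_n^2$. We apply in turn the first inequality of Proposition \ref{p1} together with (a), then (b), and then the second inequality. This shows that $(F\#_{\theta,n}G)(0)$ is a bounded bilinear form on each $\G^s_L$, uniformly in $\theta$ and $n$. By (a) and (b), $F\#_{\theta,n}G$ thus stays in a bounded subset of $\G^s$ when $F$ and $G$ do.

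The finite-dimensional product satisfies $F\#_{0,n}G=FG$ and
$$\partial_\theta(F\#_{\theta,n}G)=\frac1{2i}\int(\partial_{P_nZ}F)\#_{\theta,n}(\partial_{JP_nZ}G)\,d\mu_{B^2,1}(Z).$$
Here the usual sum over the coordinates has been written as a Gaussian integral. Since $\int\|P_nZ\|^2d\mu_{B^2,1}$ is bounded, Taylor's formula in $\theta$ gives
\begin{equation}\label{taylor}
F_{E_n}\#_{h,n}G_{E_n}=\sum_{j<N}h^jT_j^n(F_{E_n},G_{E_n})+h^NR_N^n,
\end{equation}
where $T_j^n$ is defined by \eqref{Tj} with $P_nZ_l$ in place of $Z_l$, and $R_N^n$ stays in a bounded set independent of $n$ and $h$. By \eqref{conv}, $T_j^n(F_{E_n},G_{E_n})\to T_j(F,G)$ pointwise.

Set $A_1=Op_h(F)$ and $A_2=Op_h(G)$. By \eqref{compr} and \eqref{cov},
$$\int(F_{E_n}\#_{h,n}G_{E_n})(X+P_nZ)\,d\mu_{B^2,h/2}(Z)=\langle(\alpha_XA_1)\Pi_n(\alpha_XA_2)1,1\rangle,$$
and this tends to $\langle A_1A_2\Psi_X,\Psi_X\rangle$. By Lemma \ref{l71}, the left-hand side of \eqref{taylor} converges pointwise to the symbol of $A_1A_2$. Hence $R_N^n$ converges pointwise too, and its limit obeys the same bounds.\hfill$\square$

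\subsection{Proof of Theorem \ref{egorov}}

{\it Step 1. The classical flow.} Write $b_\tau(X)=J\nabla p_\tau(X)=\int dp_\tau(X)(Z)\,JZ\,d\mu_{B^2,1}(Z)$. By Lemma \ref{l71} and dominated convergence, this vector field on $B^2$ is continuous in $(\tau,X)$. There are constants $C_0$, $M$ and $L$ such that $M_j(b_\tau)\le C_0L^jj!^s$ and $M_j(F)\le ML^jj!^s$ for all $j$. In particular the flow is global, and its differentials of positive order are bounded.

Fix $t$ and set $F_\tau=F\circ\Phi_{t,\tau}$ for $\tau\le t$, so that $\partial_\tau F_\tau+dF_\tau(b_\tau)=0$. Differentiating $k$ times and integrating along the flow, we obtain
$$M_k(F_\tau)\le M_k(F)+\int_\tau^t\sum_{j=1}^k\binom kjC_0L^jj!^s\,M_{k-j+1}(F_{\tau'})\,d\tau'.$$
For $1\le j\le k$ we have $\binom kj\ge k-j+1$, and hence $\binom kjj!^s(k-j+1)!^s\le k\,k!^s$. Set $\lambda(\tau)=2Le^{2C_0L(t-\tau)}$ and $y_k=M\lambda^kk!^s$. Then
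$$\sum_{j=1}^k\binom kjC_0L^jj!^s\,y_{k-j+1}\le2C_0Lk\,y_k=-y_k'.$$
Gronwall's lemma and induction on $k$ give $M_k(F_\tau)\le y_k(\tau)$. Thus composition with $\Phi_{t,\tau}$ preserves the bounded subsets of $\G^s$, uniformly for $0\le\tau\le t\le t_0$.

\smallskip

{\it Step 2. The propagator.} The family $Op_h(p_t)$ is self-adjoint, bounded in $\A^s$ and weakly continuous. The Dyson series, with strongly convergent integrals, defines the unitary solution $U_h(t)$ of the integrated equation. It also shows that $X\mapsto\alpha_XU_h(t)$ is smooth. By Leibniz's rule and Duhamel's formula, for $k\geq1$,
$$M_k(U_h(t))\le\frac{t_0}h\sum_{j=1}^k\binom kj\sup_\tau M_j(Op_h(p_\tau))\ \sup_\tau M_{k-j}(U_h(\tau)).$$
By (c), $U_h(t)\in\A^s$, with constants which depend on $h$. The first assertion now follows from Theorem \ref{calc}.

\smallskip

{\it Step 3. The expansion.} The change of variables $Z_l\mapsto JZ_l$ shows that $T_j(G,F)=(-1)^jT_j(F,G)$. By Theorem \ref{calc}, uniformly for $G$ in a bounded set,
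$$\frac ih[Op_h(p_\tau),Op_h(G)]=\sum_{l<N}h^{2l}Op_h\big(2iT_{2l+1}(p_\tau,G)\big)+O(h^{2N})$$
in operator norm. Set $G^0_\tau=F\circ\Phi_{t,\tau}$ and, for $j\ge1$,
$$G^j_\tau=\sum_{l=1}^j\int_\tau^t2iT_{2l+1}(p_{\tau'},G^{j-l}_{\tau'})\circ\Phi_{\tau',\tau}\,d\tau'.$$
By Step 1, Lemma \ref{l71} and induction, each family $(G^j_\tau)$ is bounded in $\G^s$ and pointwise continuous in $\tau$. By construction,
$$\partial_\tau G^j_\tau+\sum_{l=0}^j2iT_{2l+1}(p_\tau,G^{j-l}_\tau)=0.$$
Let $G_\tau=\sum_{j<N}h^{2j}G^j_\tau$, so that $G_t=F$. The matrix elements of $U_h(\tau)^*Op_h(G_\tau)U_h(\tau)$ are Lipschitz in $\tau$. Their derivatives are, almost everywhere, the matrix elements of
$$U_h(\tau)^*\Big(Op_h(\partial_\tau G_\tau)+\frac ih[Op_h(p_\tau),Op_h(G_\tau)]\Big)U_h(\tau),$$
and this operator has norm $O(h^{2N})$. Integrating from $0$ to $t$ proves the theorem, with $F_{j,t}=G^j_0$.\hfill$\square$

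\section{Examples}\label{s8}

\subsection{Examples of Wiener spaces}

The small ball estimates quoted here can be found in \cite{LS}.

\bigskip

{\it Example 8.1. The classical Wiener space.} Let $B$ be the space of continuous functions on $[0,1]$ which vanish at $0$, with the supremum norm and the Wiener measure. Then $\varphi(\varepsilon)\sim\pi^2/(8\varepsilon^2)$. Theorem \ref{main} gives three regimes.
\begin{itemize}
\item If $s<3/2$, all symbols in $\G^s$ give bounded operators, and Theorems \ref{calc} and \ref{egorov} apply.
\item If $s=3/2$, boundedness holds on $\G^s_L$ when $hL^2$ is small and fails when $hL^2$ is large.
\item If $s>3/2$, it fails for all $h$ and $L$.
\end{itemize}
For fractional Brownian motion of index $\gamma\in(0,1)$, one has $\varphi(\varepsilon)\asymp\varepsilon^{-1/\gamma}$, and the critical order is $1+\gamma$.

\bigskip

{\it Example 8.2. Hilbert norms.} Let $H=\ell^2$, and let $B$ be its completion for the norm $\|x\|^2=\sum\lambda_jx_j^2$, where $\lambda_j>0$ and $\sum\lambda_j<\infty$. If $\lambda_j=j^{-\beta}$ with $\beta>1$, then $\varphi(\varepsilon)\asymp\varepsilon^{-2/(\beta-1)}$. The critical order is $(\beta+1)/2$, so every number larger than $1$ is the critical order of some Wiener space.

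If $Q$ is a nonnegative trace class form on $H^2$, one can choose the basis and the $\lambda_j$ so that $\|x\|^2\ge Q(x,0)+Q(0,x)$. Then $Q(X)^{1/2}\le\|X\|$. Hence the symbols \eqref{SQ} extend to $B^2$, with $M_k(F)\le M$ for all $k$. Theorem \ref{main} shows that $M$ may be replaced in \eqref{SQ} by $ML^kk!$, for any $L$, with no further condition on $Q$.

\subsection{Examples of symbols and Hamiltonians}

{\it Example 8.3.} Let $v$ be a function on $\R^2$ satisfying uniform Gevrey estimates of order $s$. On the classical Wiener space, the symbol
$$F(x,\xi)=\int_0^1v(x(t),\xi(t))\,dt$$
is in $\G^s$. If $s<3/2$, then $Op_h(F)$ is bounded, and its resolvent at any point outside the spectrum has a Weyl symbol in $\G^s$.

\bigskip

{\it Example 8.4. A self-interacting field.} Let $H=L^2(\mathbb T^d,\R)$, and let $B$ be the Sobolev space of order $-m$, with $m>d/2$. Identify $H^2$ with the complexification of $H$, and set $\omega=\sqrt{1-\Delta}$. The free flow $\chi_t=e^{-it\omega}$ extends to a bounded, strongly continuous group on $B^2$, which preserves the Gaussian measures. The free Hamiltonian $H_0=h\,d\Gamma(\omega)$ satisfies $e^{-itH_0/h}\Psi_X=\Psi_{\chi_tX}$. By \eqref{wick}, the free evolution therefore sends $Op_h(F)$ to $Op_h(F\circ\chi_t)$.

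Let $\varrho\in C^\infty(\mathbb T^d,\R)$ be an ultraviolet cutoff. Let $v$ be bounded and holomorphic in a strip around $\R$, and real on $\R$, for instance $v=\cos$. Then
$$p(x,\xi)=\int_{\mathbb T^d}v\big((\varrho*x)(y)\big)\,dy$$
belongs to $\G^1$. Set $H_h=H_0+Op_h(p)$. We have $e^{-itH_h/h}=e^{-itH_0/h}U_h(t)$, where $U_h$ is the propagator associated with $p_t=p\circ\chi_t$. By Theorem \ref{egorov}, the Heisenberg evolution generated by $H_h$ preserves the algebra $Op_h(\G^1)$ for all times. On bounded time intervals it has an expansion to all orders in operator norm, whose first term is given by the classical nonlinear field equation. The cutoff is needed here, since $p$ has to be a smooth function on $B^2$.

\end{document}
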